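\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of mass equidistribution for Saito--Kurokawa lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"a\"asaari, Lester and Saha proved under the Generalized Riemann Hypothesis (GRH) that the mass of Saito--Kurokawa Hecke eigenforms equidistributes as the weight grows. We give a short proof of their theorem. It evaluates no main term, and it bounds the relevant shifted convolution sum by a second moment estimate in place of large deviations.
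\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Holowinsky and Soundararajan \cite{HS} proved that the mass of holomorphic Hecke cusp forms for $\SL_2(\Z)$ equidistributes as the weight tends to infinity. This is the holomorphic analogue of quantum unique ergodicity. Cogdell and Luo \cite{CL} conjectured the same for Siegel cusp forms of higher degree. For Ikeda lifts, certain degenerate Eisenstein series were treated as test functions by Liu \cite{Liu} and, conditionally, by Katsurada and Kim \cite{KK}. For Saito--Kurokawa lifts, the full conjecture was proved under GRH by J\"a\"asaari, Lester and Saha \cite{JLS}.

\subsection{Results}

Let $\Gamma=\Sp_4(\Z)$ act on the Siegel upper half space $\HH_2$, with invariant measure $\mathrm d\mu=(\det Y)^{-3}\dd X\dd Y$, where $Z=X+iY$. We give a new proof of the main theorem of \cite{JLS}.

\begin{thm}[J\"a\"asaari--Lester--Saha]\label{t:main}
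Assume GRH. Let $F\in S_k(\Gamma)$ run through Saito--Kurokawa lifts that are Hecke eigenforms, with $k\to\infty$. Then for every bounded continuous function $\phi$ on $\Gamma\backslash\HH_2$,
\[
\frac1{\|F\|_2^2}\int_{\Gamma\backslash\HH_2}\phi(Z)|F(Z)|^2(\det Y)^k\dd\mu
\longrightarrow\frac1{\vol(\Gamma\backslash\HH_2)}\int_{\Gamma\backslash\HH_2}\phi(Z)\dd\mu .
\]
\end{thm}

GRH is needed only for the quadratic twists and the symmetric square of the elliptic eigenform from which $F$ is lifted.

\subsection{Overview of the proof}

There are two simplifications. The first is that the main term need not be computed. Suppose that the nonconstant Fourier coefficients in $X$ of the mass of $F$ tend to zero. Then every limit measure on $\HH_2$ is invariant under all real translations. These and $\Gamma$ generate $\Sp_4(\R)$, so the limit is a multiple of $\mu$. To identify the multiple, an upper bound for the mass near the cusp is enough. The Fourier--Jacobi expansion gives one in a few lines.

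The second concerns the nonconstant coefficients. They are bounded by sums $\sum_T\sqrt{w(T)w(T+L)}$ with $L\ne0$ fixed. Here $T$ runs over $2\times2$ matrices of size $k$, and $w(T)$ is the square of the $T$-th Fourier coefficient of $F$, scaled so that $\sum_Tw(T)\ll1$. Such a sum is small if the weights $w(T)$ and $w(T+L)$ are concentrated on disjoint sets. We separate them by one Dirichlet polynomial $P(T)$, built from the quadratic character attached to $T+L$. Under GRH, $w(T+L)$ is concentrated where $P(T)>\frac14\log\log k$. With respect to $w(T)$, however, the mean square of $P(T)$ is only $O(\log\log k)$. The reason is that $w(T)$ depends only on the discriminant and content of $T$, while the character attached to $T+L$ still oscillates when these are fixed.

\subsection{Comparison with other work}

The proof in \cite{JLS} tests against Poincar\'e series and has a diagonal and an off-diagonal case. The diagonal case uses an asymptotic formula for a twisted first moment of $L$-functions, the Rankin--Selberg convolution of the Koecher--Maass series, Waldspurger's formula for toric periods, and subconvexity. All of this is replaced here by Sections \ref{s:deduction} and \ref{s:cusp}. The off-diagonal case uses high moments of Dirichlet polynomials and Soundararajan's large deviation method \cite{So09}, as well as the twisted first moment again. We need only a second moment. The price is a saving of $(\log\log k)^{-1/2}$ in the shifted convolution sum, against a power of $\log k$ in \cite{JLS}. This does not affect the theorem, which asserts no rate.

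We use no result of \cite{JLS}, but we keep its starting point in the off-diagonal case. Bounding shifted convolution sums termwise is an idea of Holowinsky \cite{Ho}. Doing so through central $L$-values under GRH is due to Lester and Radziwi\l\l\ \cite{LR} in half-integral weight, and to \cite{JLS} in the present setting. Splitting a family by the size of a Dirichlet polynomial is familiar from \cite{So09,RS}, and such polynomials are studied against measures weighted by central values in \cite{BELP}. Our second moment is in the style of Tur\'an's proof of the Hardy--Ramanujan theorem, and Lemma \ref{l:exp} is a routine instance of the circle method.

Showing that a limit is a multiple of $\mu$, and separately that no mass escapes, is the scheme of Lindenstrauss \cite{Lin} and Soundararajan \cite{So10} for Maass forms. De Faveri and Shem-Tov \cite{dFST} follow it for non-holomorphic analogues of Saito--Kurokawa lifts. Those works rest on deep measure rigidity, whereas we use only an elementary fact about generators. Our bound near the cusp comes from an identity of Kohnen and Skoruppa \cite{KS}, and is close in spirit to \cite{Liu}.

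\subsection{Plan for the paper}

In Section \ref{s:red} we state the results that we quote and deduce Theorem \ref{t:main} from two propositions. These are proved in Sections \ref{s:shift} and \ref{s:cusp}.

\subsection{Notation}

We identify $T=\left(\begin{smallmatrix}m&r/2\\r/2&n\end{smallmatrix}\right)$ with $(m,r,n)$. Thus the semi-integral matrices form the lattice $\Lambda=\Z^3$, over which all sums in $T$ run. Let $\cP$ be the cone of positive definite real matrices and $\Lambda^+=\Lambda\cap\cP$. Put $\cont(T)=\gcd(m,r,n)$, and write $j\mid T$ for $j\mid\cont(T)$. Let
\[
Q(T)=4mn-r^2,\qquad B(T,T')=Q(T+T')-Q(T)-Q(T')=4mn'-2rr'+4nm'.
\]

Write $Z=\left(\begin{smallmatrix}\tau&z\\z&\tau'\end{smallmatrix}\right)$, $Y=\left(\begin{smallmatrix}v&y\\y&v'\end{smallmatrix}\right)$ and $t=v'-y^2/v$. Let $\cF$ be Siegel's fundamental domain for $\Gamma$ \cite[\S3]{Kl}. On $\cF$ the entries of $X$ lie in $[-\frac12,\frac12]$, and $|\tau|\ge1$ and $0\le2y\le v\le v'$. In particular $t\ge\frac34v'$, so $\cF_H=\{Z\in\cF:t\le H\}$ is compact. Its boundary is $\mu$-null.

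As usual $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha\in\R$ to $\Z$. All $L$-functions have central point $\frac12$. The weight $k$ is large. Implied constants may depend on $\eps>0$ and on data described as fixed, but never on $F$ or $k$.

\section{Reduction of the proof to two estimates}\label{s:red}

\subsection{Properties of Saito--Kurokawa lifts}

Let $F(Z)=\sum_{T\in\Lambda^+}a(T)e(\Tr TZ)$ be as in Theorem \ref{t:main}, scaled so that $\|F\|_2=1$. It is the lift of a form $\widetilde f=\sum_nc(n)n^{k/2-3/4}e(n\tau)$ in the Kohnen plus space of weight $k-\frac12$. This corresponds to a normalized eigenform $f\in S_{2k-2}(\SL_2(\Z))$, whose normalized Hecke eigenvalues $\lambda(n)$ satisfy $\lambda(p)=\alpha_p+\alpha_p^{-1}$ with $|\alpha_p|=1$, by Deligne. Throughout, $d$ is a negative fundamental discriminant. By \cite[\S6]{EZ} and \cite{KZ},
\begin{equation}\label{e:maass}
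a(T)=Q(T)^{\frac k2-\frac34}\sum_{j\mid T}\sqrt j\,c\Big(\frac{Q(T)}{j^2}\Big),\qquad
\sum_{\ell\ge1}\frac{c(|d|\ell^2)}{\ell^s}=c(|d|)\frac{L(s,f)}{L(s+\frac12,\chi_d)}.
\end{equation}
In particular $c(|d|\ell^2)\ll\ell^\eps|c(|d|)|$. The formulas of Kohnen--Zagier \cite[Theorem 1]{KZ} and Rankin give
\begin{equation}\label{e:KZ}
\frac{|c(|d|)|^2}{\|\widetilde f\|_2^2}=\frac{\Gamma(k-1)}{\pi^{k-1}}\frac{L(\frac12,f\otimes\chi_d)}{\|f\|_2^2},\qquad
\|f\|_2^2\asymp\frac{\Gamma(2k-2)}{(4\pi)^{2k}}L(1,\sym^2f).
\end{equation}
Let $F=\sum_{n\ge1}\Phi_n(\tau,z)e(n\tau')$ be the Fourier--Jacobi expansion. Kohnen and Skoruppa \cite[Theorem 2]{KS} showed that the Petersson norms of the Jacobi forms $\Phi_n$ satisfy
\begin{equation}\label{e:KS}
\sum_{n\ge1}\frac{\|\Phi_n\|_2^2}{n^{s+k-1}}=\|\Phi_1\|_2^2\,\frac{\zeta(s)\zeta(s+1)L(s+\frac12,f)}{\zeta(2s+2)}.
\end{equation}
The residue at $s=1$ is an absolute constant times $(4\pi)^k\|F\|_2^2/\Gamma(k)$ \cite[Theorem 1]{KS}, and $\|\Phi_1\|_2^2$ is an absolute constant times $4^k\|\widetilde f\|_2^2$ \cite[\S5]{EZ}. As $L(\frac32,f)\asymp1$, we have
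\begin{equation}\label{e:norms}
\|\Phi_1\|_2^2\asymp4^k\|\widetilde f\|_2^2\asymp(4\pi)^k/\Gamma(k).
\end{equation}

Put $\kappa=k-\frac32$ and $\Gamma_2(\kappa)=\sqrt\pi\,\Gamma(\kappa)\Gamma(\kappa-\frac12)$. For $T\in\Lambda^+$ define
\begin{equation}\label{e:defw}
w(T)=|a(T)|^2\int_{\cP}e^{-4\pi\Tr TY}(\det Y)^{k-3}\dd Y=\frac{\Gamma_2(\kappa)\,|a(T)|^2}{(4\pi^2Q(T))^\kappa},
\end{equation}
the second expression coming from Siegel's gamma integral. Write $-Q(T)=d\ell^2$, and note that $\cont(T)\mid\ell$. Then \eqref{e:maass}, \eqref{e:KZ}, \eqref{e:norms} and the duplication formula give
\begin{equation}\label{e:wL}
w(T)\ll\frac{\cont(T)\,\ell^\eps}{k^3}\,\frac{L(\frac12,f\otimes\chi_d)}{L(1,\sym^2f)},
\end{equation}
since the factors depending only on $k$ combine to $\Gamma(k-\frac32)\Gamma(k-2)/(\Gamma(k-\frac12)\Gamma(k))\asymp k^{-3}$.

\subsection{Consequences of GRH}

We use GRH through three standard bounds. The first is Chandee's extension \cite[Theorem 2.1]{Ch} of an inequality of Soundararajan \cite{So09}: for $x\ge10$,
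\begin{equation}\label{e:chandee}
\log L(\tfrac12,f\otimes\chi_d)\le\sum_{p^j\le x}\frac{(\alpha_p^j+\alpha_p^{-j})\chi_d(p)^j}{j\,p^{j(1/2+1/\log x)}}\frac{\log(x/p^j)}{\log x}+O\Big(\frac{\log k|d|}{\log x}\Big).
\end{equation}
The second is $\sum_{p\le x}(\lambda(p)^2-1)\log p\ll\sqrt x\log^2(kx)$ \cite[Theorem 5.15]{IK}. Using this and partial summation for $p>(\log k)^6$, and $|\lambda(p)|\le2$ for smaller $p$, we get uniformly in $x$ that
\begin{equation}\label{e:sym}
\sum_{p\le x}\frac{\lambda(p)^2-1}p\ll\log\log\log k,\qquad\text{and hence}\qquad\log L(1,\sym^2f)\ll\log\log\log k.
\end{equation}
The third is the Lindel\"of bound $L(\frac12,f\otimes\chi_d)\ll(k|d|)^\eps$ \cite[Corollary 5.20]{IK}. With \eqref{e:wL} and \eqref{e:sym} it gives
\begin{equation}\label{e:lindelof}
w(T)\ll k^{-3}\cont(T)\,(kQ(T))^\eps.
\end{equation}

\subsection{The two main estimates}

Let $\mu_F$ be the $\Gamma$-invariant measure $|F(Z)|^2(\det Y)^k\dd\mu$ on $\HH_2$, so that $\mu_F(\cF)=1$.

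\begin{prop}\label{p:shift}
Assume GRH. Fix a nonzero $L\in\Lambda$ and a compact set $K\subset\cP$. Then
\[
\sum_{T\in kK}\sqrt{w(T)w(T+L)}\ll(\log\log k)^{-1/2}.
\]
\end{prop}

\begin{prop}\label{p:cusp}
Uniformly for $H\ge1$ we have $\mu_F(\cF\setminus\cF_H)\ll H^{-2}$.
\end{prop}

To apply Proposition \ref{p:shift}, we check that compact sets of $Y$ correspond to compact sets of $T/k$. A compact subset of $\HH_2$ is covered by finitely many translates of $\cF$, so its $\mu_F$-measure is bounded independently of $F$. Let $\rho_T$ be the probability measure on $\cP$ proportional to $e^{-4\pi\Tr TY}(\det Y)^{k-3}\dd Y$. For a fixed compact $\Omega\subset\cP$, Parseval's identity gives
\begin{equation}\label{e:parseval}
\sum_{T\in\Lambda^+}w(T)\rho_T(\Omega)=\mu_F\{X+iY:0\le X_{ij}\le1,\ Y\in\Omega\}\ll1.
\end{equation}

\begin{lem}\label{l:size}
\textup{(a)} For each fixed compact $K\subset\cP$ we have $\sum_{T\in kK}w(T)\ll1$.

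\textup{(b)} Assume GRH. For each compact $\Omega\subset\cP$ there is a compact $K\subset\cP$ such that the terms with $T\notin kK$ contribute $o(1)$ to \eqref{e:parseval}.
\end{lem}

\begin{proof}
Let $\Psi(U)=e^{2-\Tr U}\det U$. The substitution $U=\frac{4\pi}\kappa T^{1/2}YT^{1/2}$ turns $\rho_T$ into
\[
\frac{(\kappa/e)^{2\kappa}}{\Gamma_2(\kappa)}\,\Psi(U)^\kappa\frac{\mathrm dU}{(\det U)^{3/2}}.
\]
The constant is $O(k^{3/2})$ by Stirling's formula, and $\Psi(U)^2(\det U)^{-3/2}$ is integrable over $\cP$. So for all $\theta>0$,
\begin{equation}\label{e:tail}
\rho_T\{Y:\Psi(U)\le\theta\}\ll k^{3/2}\theta^{\kappa-2}.
\end{equation}

(a) The set $\{\Psi\ge\frac12\}\subset\cP$ is compact. Hence there is a compact $\Omega$, depending only on $K$, such that $\Psi(U)\le\frac12$ whenever $T\in kK$ and $Y\notin\Omega$. Then $\rho_T(\Omega)\ge\frac12$ by \eqref{e:tail}, and we apply \eqref{e:parseval}.

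(b) For $Y\in\Omega$ we have $\det U\asymp\det(T/k)$ and $\Tr U\asymp\Tr(T/k)$. Hence $\Psi(U)\le(2+\Tr(T/k))^{-1}$ once $T/k$ lies outside a suitable compact set $K$. Also $w(T)\ll(\Tr T)^2$ by \eqref{e:lindelof}. By \eqref{e:tail}, the terms in question contribute
\[
\ll k^{3/2}\sum_{T\in\Lambda^+}(\Tr T)^2(2+\Tr(T/k))^{2-\kappa}\ll k^72^{-k}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main} assuming Propositions \ref{p:shift} and \ref{p:cusp}}\label{s:deduction}

Fix a nonzero $L\in\Lambda$ and $h\in C_c(\cP)$. Let $\Omega$ be the support of $h$, and take $K$ from Lemma \ref{l:size}(b). Integrating over $X$ and applying Cauchy--Schwarz in $Y$, we find
\begin{equation}\label{e:coeff}
\int_{(\R/\Z)^3\times\cP}e(\Tr LX)h(Y)\dd\mu_F\ll\sum_{T,\,T+L\in\Lambda^+}\sqrt{w(T)\rho_T(\Omega)}\sqrt{w(T+L)\rho_{T+L}(\Omega)}.
\end{equation}
The terms with $T\in kK$ contribute $o(1)$ by Proposition \ref{p:shift}. So do the others, by Cauchy--Schwarz, Lemma \ref{l:size}(b) and \eqref{e:parseval}.

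The measures $\mu_F$ are uniformly bounded on compact sets. Thus every subsequence has a further subsequence that converges, against $C_c(\HH_2)$, to a $\Gamma$-invariant Radon measure $\nu$. It suffices to prove the theorem along such a subsequence. Since \eqref{e:coeff} tends to zero, the measure induced by $\nu$ on $(\R/\Z)^3\times\cP$ annihilates $e(\Tr LX)h(Y)$ for all $L\ne0$ and all $h$. By uniqueness of Fourier coefficients, $\nu$ is invariant under $Z\mapsto Z+S$ for every real symmetric $S$. It is also invariant under $Z\mapsto-Z^{-1}$, which comes from $\Gamma$. These maps generate the action of $\Sp_4(\R)$, so $\nu=C\mu$ for some $C\ge0$.

Let $\phi$ be bounded and continuous. As $\cF_H$ is compact with $\nu$-null boundary, we have $\int_{\cF_H}\phi\dd\mu_F\to C\int_{\cF_H}\phi\dd\mu$. Letting $H\to\infty$ and using Proposition \ref{p:cusp}, we obtain $\int_{\cF}\phi\dd\mu_F\to C\int_{\cF}\phi\dd\mu$. The case $\phi=1$ shows that $C=1/\mu(\cF)$. \qed

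\section{Proof of Proposition \ref{p:shift}}\label{s:shift}

In this section we assume GRH and keep $L$ and $K$ fixed. Since $k$ is large, $(T+L)/k$ lies in a fixed compact subset of $\cP$ for all $T\in kK$. Put $x=k^{1/200}$ and
\[
P(T)=\sum_{2<p\le x}u_p\,\xi_p(T),\qquad
u_p=\frac{\lambda(p)}{p^{1/2+1/\log x}}\frac{\log(x/p)}{\log x},\qquad
\xi_p(T)=\mathbf 1_{p\nmid T}\Big(\frac{-Q(T+L)}p\Big).
\]
Note that $|u_p|\le2/\sqrt p$ for $p\le x$.

\begin{lem}\label{l:large}
We have $\sum_{T\in kK}w(T+L)e^{-P(T)}\ll(\log k)^{-1/3}$.
\end{lem}

\begin{lem}\label{l:small}
We have $\sum_{T\in kK}w(T)P(T)^2\ll\log\log k$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:shift} assuming the lemmas]
Let $E$ be the set of $T\in kK$ with $P(T)>\frac14\log\log k$. The two lemmas give
\[
\sum_{T\in kK\setminus E}w(T+L)\ll(\log k)^{-1/12},\qquad\sum_{T\in E}w(T)\ll(\log\log k)^{-1}.
\]
The sums of $w(T)$ and of $w(T+L)$ over all of $kK$ are $O(1)$ by Lemma \ref{l:size}(a). Now apply Cauchy--Schwarz on $E$ and on its complement.
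\end{proof}

\subsection{Proof of Lemma \ref{l:large}}

Write $-Q(T+L)=d\ell^2$ and apply \eqref{e:chandee}. As $|d|\ll k^2$, the error term and the terms with $j\ge3$ contribute $O(1)$. In the terms with $j=2$ the smoothing factors are $1+O(\log p/\log x)$. By \eqref{e:sym} and the bound $\sum_{p\mid d}1/p\ll\log\log\log k$, these terms contribute
\[
\sum_{p\le\sqrt x,\ p\nmid d}\frac{\lambda(p)^2-2}{2p}+O(1)=-\tfrac12\log\log k+O(\log\log\log k).
\]
We have $\chi_d(p)=\xi_p(T)$ unless $p$ divides $N=2\ell\cont(T)$. So the terms with $j=1$ contribute at most $P(T)+\sum_{p\mid N}2/\sqrt p\le P(T)+\eps\log N+O(1)$. Hence \eqref{e:wL} and \eqref{e:sym} give
\begin{align*}
k^3(\log k)^{1/3}w(T+L)e^{-P(T)}&\ll\cont(T+L)\,(\ell\cont(T))^{1/12}\\
&\le\cont(T+L)^{3/2}+\cont(T)^{1/2}+\ell^{1/2}.
\end{align*}

It remains to see that the last expression has sum $O(k^3)$. Among the matrices $S=(m,r,n)\in\Lambda^+$ with entries $O(k)$, there are $O(k^3/j^3)$ with $j\mid S$. This deals with the first two terms. For the third, it suffices to show that $O(k^3\ell^{\eps-2})$ of these matrices satisfy $\ell^2\mid Q(S)$. If $\ell^2\le k$, each pair $m,r$ allows $O(k\gcd(m,\ell^2)/\ell^2)$ values of $n$, and $\sum_{1\le m\ll k}\gcd(m,\ell^2)\ll k\ell^\eps$. If $\ell^2>k$, there are $O(k^3/\ell^2)$ choices of $Q(S)$ and $r$. Each determines the product $mn$, and so leaves $O(\ell^\eps)$ choices of $m,n$. \qed

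\subsection{An exponential sum}

Call a periodic function $\psi:\Z^3\to[-2,2]$ \emph{balanced} if the periodic function $\psi(T)e(\alpha Q(T))$ has mean zero for every rational $\alpha$. A balanced function exhibits cancellation on almost all level sets of $Q$.

\begin{lem}\label{l:exp}
Fix a real $W\in C_c^\infty(\R^3)$ and let $\eta=1/50$. If $\psi$ is balanced and has period $q\le k^\eta$, then
\[
\sum_{D\in\Z}\bigg|\sum_{Q(T)=D}\psi(T)W(T/k)\bigg|\ll k^{11/4}.
\]
\end{lem}

\begin{proof}
Only $O(k^2)$ values of $D$ occur. By Cauchy--Schwarz and Parseval, it suffices to show that
\[
S(\alpha):=\sum_T\psi(T)W(T/k)e(\alpha Q(T))\ll k^{7/4}\qquad\text{for all }\alpha\in\R.
\]
We use Poisson summation in the following form. Let $g\ll1$ have period $M$, and let $V$ be smooth and supported in $|T|\ll k$, with derivatives of each order $j$ bounded by $O_j(R^{-j})$. Then for $\theta\in\R^3$ and any fixed $A$,
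\begin{equation}\label{e:poisson}
\sum_Tg(T)V(T)e(\theta\cdot T)\ll k^3\sum_{\omega\in M^{-1}\Z^3}(1+R|\theta-\omega|)^{-A},
\end{equation}
and the term $\omega=0$ may be omitted if $g$ has mean zero.

\emph{Case 1: $\alpha=a/b+\beta$ for integers $a,b$ with $1\le b\le k^{1-2\eta}$ and $b|\beta|\le k^{-1-2\eta}$.} Take $g(T)=\psi(T)e(aQ(T)/b)$, which has period $M=bq$ and mean zero, and $V(T)=W(T/k)e(\beta Q(T))$. Both $1/k$ and $k|\beta|$ are at most $(Mk^\eta)^{-1}$, so we may take $R=Mk^\eta$. Then \eqref{e:poisson} with $\theta=0$ gives $S(\alpha)\ll1$.

\emph{Case 2: $\|b\alpha\|>k^{-1-2\eta}$ for all integers $1\le b\le k^{1-2\eta}$.} Expanding the square,
\[
|S(\alpha)|^2\le\sum_{|T'|\ll k}\bigg|\sum_T\psi(T)\psi(T+T')\,W\Big(\frac Tk\Big)W\Big(\frac{T+T'}k\Big)e(\alpha B(T,T'))\bigg|.
\]
The inner sum is always $O(k^3)$. By \eqref{e:poisson} with $M=q$ and $R=k$, it is $O(1)$ unless every coordinate of $\theta=\alpha(4n',-2r',4m')$ lies within $k^{\eta-1}$ of $q^{-1}\Z$. In that event each coordinate $u$ of $4qT'$ satisfies
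\[
|u|\ll k^{1+\eta},\qquad\|u\alpha\|\le2k^{2\eta-1}.
\]
Cut the range of $u$ into $O(k^{3\eta})$ intervals of length $k^{1-2\eta}$. Within one interval the points $u\alpha$ are $k^{-1-2\eta}$-separated modulo $1$, so $O(k^{4\eta})$ of them qualify. This leaves $O(k^{21\eta})$ choices of $T'$, and $|S(\alpha)|^2\ll k^{3+21\eta}\le k^{7/2}$.
\end{proof}

\subsection{Local sums}

Let $p$ be an odd prime. If $p\mid T$, put $\xi_p^*(T)=0$. Otherwise let $\xi_p^*(T)$ be the mean of $\xi_p$ over the nonzero $T'\in\FF_p^3$ with $Q(T')\equiv Q(T)\pmod p$.

\begin{lem}\label{l:local}
\textup{(a)} We have $\xi_p^*(T)\ll1/p$.

\textup{(b)} For distinct odd primes $p,p'$ and any $j\ge1$, the function $\mathbf 1_{j\mid T}\,(\xi_p\xi_{p'}-\xi_p^*\xi_{p'}^*)(T)$ is balanced.
\end{lem}

\begin{proof}
(a) As $L\ne0$ is fixed, we may assume that $p$ is large and $p\nmid L$. Given $D\in\FF_p$, let $N(h)$ count the $T\in\FF_p^3$ with $Q(T)=D$ and $B(T,L)=h$. The nondegenerate form $Q$ does not vanish identically on a two-dimensional subspace. So these equations define a plane conic, and $N(h)\le2p$. For $h\ne0$ its projective completion is $h^2Q(T)-DB(T,L)^2=0$. The determinant of this form is $h^4(h^2-4DQ(L))$ times that of $Q$. Thus for all but at most three $h$ the completion is smooth and has $p+1$ points, at most two of them at infinity. Hence $\sum_h|N(h)-p|\ll p$. It follows that the quadric $Q(T)=D$ has $p^2+O(p)$ points, and that the sum of $\xi_p$ over it is
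\[
\sum_{h\in\FF_p}N(h)\Big(\frac{-D-Q(L)-h}p\Big)+O(1)\ll p.
\]

(b) The function vanishes identically unless $\gcd(j,pp')=1$. In that case the Chinese remainder theorem factors the mean of $\mathbf 1_{j\mid T}\,\xi_p\xi_{p'}e(\alpha Q)$ into local means, and likewise for $\xi_p^*\xi_{p'}^*$. So it suffices to show that $\xi_pe(aQ/p^s)$ and $\xi_p^*e(aQ/p^s)$ have the same mean for all $a\in\Z$ and $s\ge1$. Both vanish when $p\mid T$. At a nonzero $T_0\in\FF_p^3$ the gradient of $Q$ is nonzero. By Hensel's lemma, as $T$ runs over the lifts of $T_0$ modulo $p^s$, the value $Q(T)$ runs uniformly over the lifts of $Q(T_0)$. The mean of $e(aQ(T)/p^s)$ over these lifts therefore depends only on $Q(T_0)\in\FF_p$, and the claim follows from the definition of $\xi_p^*$.
\end{proof}

\subsection{Proof of Lemma \ref{l:small}}

Fix $W\in C_c^\infty(\cP)$ with $W\ge\mathbf 1_K$, and put $\cE(g)=\sum_Tw(T)W(T/k)g(T)$. By Lemma \ref{l:size}(a) we have $\cE(g)\ll\sup|g|$.

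By \eqref{e:maass} and \eqref{e:defw}, $w(T)$ is a function of the pair $(Q(T),\cont(T))$. Extend this function by zero to the pairs that do not occur. M\"obius inversion in the second variable and \eqref{e:lindelof} then give
\[
w(T)=\sum_{j\mid T}w_j(Q(T)),\qquad\text{where }w_j(D)\ll jk^{\eps-3}\text{ for }0<D\ll k^2.
\]
Let $p,p'\le x$ be distinct odd primes, and insert this expansion into $\cE(\xi_p\xi_{p'}-\xi_p^*\xi_{p'}^*)$. For $j\le x^2$, the balanced function of Lemma \ref{l:local}(b) has period $jpp'\le x^4=k^{1/50}$, so Lemma \ref{l:exp} applies. For $j>x^2$, we use that $j$ divides only $O(k^3/j^3)$ of the matrices in the sum. Thus
\[
\cE(\xi_p\xi_{p'}-\xi_p^*\xi_{p'}^*)\ll k^\eps\sum_{j\le x^2}jk^{-1/4}+k^\eps\sum_{j>x^2}j^{-2}\ll k^\eps x^{-2}.
\]
By Lemma \ref{l:local}(a), it follows that $\cE(\xi_p\xi_{p'})\ll(pp')^{-1}+k^\eps x^{-2}$. For $p=p'$ we use $\cE(\xi_p^2)\ll1$. Therefore
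\[
\cE(P^2)\ll\sum_{p\le x}\frac1p+\Big(\sum_{p\le x}p^{-3/2}\Big)^2+\frac{k^\eps}{x^2}\Big(\sum_{p\le x}p^{-1/2}\Big)^2\ll\log\log k.
\]
This proves Lemma \ref{l:small}, and with it Proposition \ref{p:shift}. \qed

\section{Proof of Proposition \ref{p:cusp}}\label{s:cusp}

This section does not use GRH. If $Z\in\cF$, then $(\tau,z)$ lies in the region
\[
|\tau|\ge1,\qquad|\mathrm{Re}\,\tau|\le\tfrac12,\qquad|\mathrm{Re}\,z|\le\tfrac12,\qquad0\le2y\le v.
\]
This is a fundamental domain for the Jacobi group, and $\|\Phi_n\|_2^2$ is by definition the integral over it of $|\Phi_n|^2v^{k-3}e^{-4\pi ny^2/v}$ against Lebesgue measure. We have $\det Y=vt$ and $v'=t+y^2/v$. So Parseval's identity in $\mathrm{Re}\,\tau'$ gives
\begin{equation}\label{e:cusp}
\mu_F(\cF\setminus\cF_H)\le\sum_{n\ge1}\|\Phi_n\|_2^2\int_H^\infty t^{k-3}e^{-4\pi nt}\dd t.
\end{equation}

Write $\|\Phi_n\|_2^2=A(n)n^{k-1}\|\Phi_1\|_2^2$. By \eqref{e:KS} we have $A(n)=\sum_{j\mid n}\gamma(j)$, where the $\gamma(j)$ are the Dirichlet coefficients of $\zeta(s+1)L(s+\frac12,f)/\zeta(2s+2)$. Deligne's bound gives $\gamma(j)\ll j^{\eps-1/2}$. Hence for every real $N>0$,
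\[
\sum_{n\le N}nA(n)\le N^2\sum_{j\ge1}\frac{|\gamma(j)|}j\ll N^2.
\]
Substituting $s=4\pi nt$ in \eqref{e:cusp}, we conclude that
\[
\mu_F(\cF\setminus\cF_H)\le\frac{\|\Phi_1\|_2^2}{(4\pi)^{k-2}}\int_0^\infty s^{k-3}e^{-s}\sum_{n\le s/(4\pi H)}nA(n)\dd s
\ll\frac{\|\Phi_1\|_2^2\,\Gamma(k)}{(4\pi)^kH^2}\ll\frac1{H^2},
\]
where the last step is \eqref{e:norms}. This proves Proposition \ref{p:cusp} and completes the proof of Theorem \ref{t:main}. \qed

\begin{thebibliography}{BELP25}

\bibitem[BELP25]{BELP} H.~M. Bui, N.~Evans, S.~Lester and K.~Pratt, \emph{Weighted central limit theorems for central values of $L$-functions}, J. Eur. Math. Soc. (2025).

\bibitem[Cha09]{Ch} V.~Chandee, \emph{Explicit upper bounds for $L$-functions on the critical line}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4049--4063.

\bibitem[CL11]{CL} J.~Cogdell and W.~Luo, \emph{The Bergman kernel and mass equidistribution on the Siegel modular variety $\Sp_{2n}(\Z)\backslash\mathfrak H_n$}, Forum Math. \textbf{23} (2011), 141--159.

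\bibitem[dFS26]{dFST} A.~de Faveri and Z.~Shem-Tov, \emph{Mass equidistribution for lifts on hyperbolic $4$-manifolds}, arXiv:2603.01817.

\bibitem[EZ85]{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[Hol10]{Ho} R.~Holowinsky, \emph{Sieving for mass equidistribution}, Ann. of Math. \textbf{172} (2010), 1499--1516.

\bibitem[HS10]{HS} R.~Holowinsky and K.~Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. \textbf{172} (2010), 1517--1528.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[JLS24]{JLS} J.~J\"a\"asaari, S.~Lester and A.~Saha, \emph{Mass equidistribution for Saito--Kurokawa lifts}, Geom. Funct. Anal. \textbf{34} (2024), 1460--1532.

\bibitem[KK22]{KK} H.~Katsurada and H.~H. Kim, \emph{Rankin--Selberg convolution for the Duke--Imamoglu--Ikeda lift}, arXiv:2206.05969.

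\bibitem[Kli90]{Kl} H.~Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge Univ. Press, 1990.

\bibitem[KS89]{KS} W.~Kohnen and N.-P. Skoruppa, \emph{A certain Dirichlet series attached to Siegel modular forms of degree two}, Invent. Math. \textbf{95} (1989), 541--558.

\bibitem[KZ81]{KZ} W.~Kohnen and D.~Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem[LR20]{LR} S.~Lester and M.~Radziwi\l\l, \emph{Quantum unique ergodicity for half-integral weight automorphic forms}, Duke Math. J. \textbf{169} (2020), 279--351.

\bibitem[Lin06]{Lin} E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. \textbf{163} (2006), 165--219.

\bibitem[Liu17]{Liu} S.-C. Liu, \emph{A note on mass equidistribution of holomorphic Siegel modular forms}, J. Number Theory \textbf{170} (2017), 185--190.

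\bibitem[RS15]{RS} M.~Radziwi\l\l\ and K.~Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem[Sou09]{So09} K.~Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009), 981--993.

\bibitem[Sou10]{So10} K.~Soundararajan, \emph{Quantum unique ergodicity for $\SL_2(\Z)\backslash\HH$}, Ann. of Math. \textbf{172} (2010), 1529--1538.

\end{thebibliography}

\end{document}
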